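# Exponential decay of the spectral gaps of Hill's operator: the exact rate, and a converse for every submultiplicative weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known converse gap theorems identify the regularity class of a Hill potential only for regular subexponential weights. For exponential weights they give analyticity in an unspecified strip. We prove that the exponential decay rate of the gaps is determined exactly by the widest strip in which the potential is meromorphic with trivial monodromy. We then prove a converse without loss for every submultiplicative weight. For the usual exponential weights we characterize the potentials whose gaps lie in the weighted $\ell^2$ space.

## 1. Introduction

Let $q\in L^2(\mathbb R/\mathbb Z,\mathbb C)$ have Fourier coefficients $q_n$ and mean $[q]$, and consider
$$Ly=-y''+qy=\lambda y. \tag{1}$$
Let $\lambda_n^\pm$ be the periodic and antiperiodic eigenvalues on $[0,1]$, and $\mu_n$ the Dirichlet eigenvalues. All three are $n^2\pi^2+O(1)$. Put
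$$\gamma_n=\lambda_n^+-\lambda_n^-,\qquad \Gamma_n=|\gamma_n|+\big|\mu_n-\tfrac12(\lambda_n^++\lambda_n^-)\big|.$$
For real $q$ we have $\gamma_n\le\Gamma_n\le\frac32\gamma_n$, so $\Gamma_n$ may be replaced by the gap length $\gamma_n$ throughout.

Let $\mathcal M$ be the set of even weights $w:\mathbb Z\to[1,\infty)$ with $w_{n+l}\le w_nw_l$. The space $\ell^2_w$ has norm $(\sum w_n^2|x_n|^2)^{1/2}$, and $H^w$ consists of the periodic functions with Fourier coefficients in $\ell^2_w$. By Fekete's lemma,
$$\rho_w=\lim_{n\to\infty}\frac{\log w_n}{2\pi n}$$
exists, and $w_n\ge e^{2\pi\rho_w|n|}$. For the weight $e^{2\pi\rho|n|}$ we write $\ell^2_{[\rho]}$ and $H^{[\rho]}$. For $\rho>0$ the latter is the periodic Hardy space of the strip $S_\rho=\{|\operatorname{Im}z|<\rho\}$. We call the lines $\operatorname{Im}z=\pm\rho$ the *edges* of the strip.

### Previous results

Hochstadt [H], Marchenko–Ostrovskii [MO] and Trubowitz [Tr] characterized real smooth, Sobolev and analytic potentials by their gaps. The use of $\Gamma_n$ for complex potentials goes back to Tkachenko and Sansuc; see [ST, Tk]. The strongest general results I know are due to Kappeler–Mityagin [KM], Djakov–Mityagin [DM1–DM3] and Pöschel [P, Theorems 1, 3, 4]. For $w\in\mathcal M$ they state:

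* **(K1)** If $q\in H^w$, then $\Gamma\in\ell^2_w$.
* **(K2)** The converse holds if $w_n$ is nondecreasing for $n\ge0$ and $(\log w_n)/n$ tends to $0$ eventually monotonically.
* **(K3)** If $\rho_w>0$ and $\Gamma\in\ell^2_w$, then $q$ is analytic in *some* strip.

The paper [DM3] also covers $H^{-1}$ potentials and weights $w_n/|n|$. Certain nonmonotone weights of power growth are treated in [MM] for real potentials.

### New results

Call $q$ **monodromy-free in $S_\rho$** if $q$, and all solutions of (1) for all $\lambda\in\mathbb C$, extend meromorphically to $S_\rho$. By Duistermaat–Grünbaum [DG, Proposition 3.3], a meromorphic $q$ has this property exactly when at each pole $z_0$
$$q(z)=\frac{\nu(\nu+1)}{(z-z_0)^2}+\sum_{l\ge0}c_l(z-z_0)^l,\qquad \nu\in\{1,2,\dots\},\quad c_1=c_3=\dots=c_{2\nu-1}=0. \tag{2}$$
Let $\rho(q)\in[0,\infty]$ be the supremum of such $\rho$, with $\rho(q)=0$ if there is none.

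**Theorem 1 (exact rate).** *For every $q\in L^2$,*
$$\limsup_{n\to\infty}\Gamma_n(q)^{1/n}=e^{-2\pi\rho(q)}.$$
*In particular, $\Gamma_n$ decays faster than every exponential if and only if $q$ is monodromy-free in $\mathbb C$.*

Define $\tau_q=e^g$, where $g$ is periodic with mean zero and $-2g''=q-[q]$. Thus
$$q=[q]-2(\log\tau_q)''.$$
If $q$ is monodromy-free in $S_\rho$, then by (2) $\tau_q$ is holomorphic there, and its zeros are the poles of $q$.

**Theorem 2 (all submultiplicative weights).** *Let $w\in\mathcal M$, $\rho=\rho_w$, and $\Gamma(q)\in\ell^2_w$.*

*(a) If $\rho=0$, then $q\in H^w$.*

*(b) If $\rho>0$, then $q$ is monodromy-free in $S_\rho$. The function $\tau_q$ is continuous on $\overline{S_\rho}$ and has finitely many zeros there modulo $1$. Moreover, $q\in H^w$ if and only if there are no such zeros.*

A *Floquet solution* is a nonzero solution of (1) with $\varphi(x+1)=c\varphi(x)$. If it has no real zeros, then $q-2(\varphi'/\varphi)'$ is a periodic $L^2$ potential, called a *Darboux transform* of $q$. For $\rho=\rho_w>0$, let $\mathcal P^w$ be the set of potentials that are monodromy-free in $S_\rho$ and have the form
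$$h(x)+\sum_{l=1}^{r}\frac{\nu_l(\nu_l+1)\pi^2}{\sin^2\pi(x-z_l)},\qquad h\in H^w,\quad 0\le r<\infty,\quad 0<|\operatorname{Im}z_l|<\rho. \tag{3}$$

**Theorem 3 (characterization).** *Let $w_n=e^{2\pi\rho|n|}v_n$, where $\rho>0$, $v\in\mathcal M$ and $\rho_v=0$. Then $\Gamma(q)\in\ell^2_w$ if and only if finitely many Darboux transformations take $q$ into $\mathcal P^w$. In that case*
$$\tau_q''\in H^w,$$
*and $q$ itself lies in $\mathcal P^w$ if and only if $\tau_q$ has no zero on the edges of $S_\rho$.*

Theorem 3 covers all weights $(1+|n|)^se^{a|n|}$ with $s\ge0$ and $a>0$. Theorem 2(a) removes both monotonicity hypotheses from (K2). The other statements replace (K3) by results with no loss in the width of the strip. We do not treat the weights $w_n/|n|$ of [DM3].

**Sharpness.** Let $\wp$ have periods $1$ and $2ib$. The real Lamé potential $2\wp(x+ib)$ has one open gap and poles at $\pm ib$. Taking $b=\rho_w$ shows that zeros do occur in Theorem 2(b), and that the Darboux transformations in Theorem 3 cannot be omitted. Hence the equivalence $q\in H^w\Leftrightarrow\Gamma(q)\in\ell^2_w$ holds for a weight $w\in\mathcal M$ *if and only if* $\rho_w=0$. This is the Gelfand–Raikov–Shilov condition, familiar from Wiener's lemma.

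**Corollary (KdV).** *For a smooth real periodic solution of $u_t=6uu_x-u_{xxx}$, the number $\rho(u(t))$ is independent of $t$. If $u(0)$ is holomorphic in $S_\rho$, $0<\rho\le\infty$, then $u(t)$ is meromorphic in the same strip for all real $t$. If $u(0)\in H^w$ with $w$ as in Theorem 3, then $\tau_{u(t)}''\in H^w$ for all $t$.*

This follows from Theorems 1 and 3 and (K1), because the flow preserves the gaps. Kappeler and Pöschel [KP] proved that such solutions stay holomorphic in a possibly smaller strip.

**Method and credit.** We encode the Floquet solutions in a Riemann–Hilbert problem whose $n$-th jump differs from the identity by $O(n^{-1}\Gamma_ne^{2\pi n|\operatorname{Im}x|})$. A different Riemann–Hilbert problem for infinite-gap Hill operators appears in [MN]. Obtaining meromorphy from a Fredholm family, and realizing Darboux transformations by polynomial factors, are ideas from the Segal–Wilson theory [SW]. Comparing monodromy matrices along different complex lines is in the spirit of [GW]. Section 5 refines Pöschel's device of tempering the weight.

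Implied constants may depend on $q$ and $\rho$. Relations involving $n$ are asserted for large $n$.

## 2. The monodromy matrix

Write $\lambda=k^2$, $y=y_++y_-$ and $y'=ik(y_+-y_-)$. Let $\sigma=\operatorname{diag}(1,-1)$. The fundamental matrix in the coordinates $(y_+,y_-)$ satisfies
$$Z'=\Big(ik\sigma+\frac{q}{2ik}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\Big)Z,\qquad Z(0,k)=I.$$
We have $\det Z=1$. Duhamel's formula and Gronwall's inequality give
$$Z(x,k)=e^{ikx\sigma}+O\big(e^{|x\operatorname{Im}k|}/|k|\big),\qquad |x|\le1,\ |k|\ge1. \tag{4}$$
Put
$$M=Z(1,\cdot),\quad \Delta=\tfrac12\operatorname{tr}M,\quad F=M-\Delta I,\quad k_n=\sqrt{\lambda_n^+},\quad \varepsilon_n=\|F(k_n)\|.$$
Then $Z(x+1)=Z(x)M$, $k_n=n\pi+O(1/n)$ and $\varepsilon_n=O(1/n)$. The $\lambda_n^\pm$ are the zeros of $\Delta^2-1$, so $F(k_n)$ is nilpotent.

**Lemma 4.** $\Gamma_n\asymp n\varepsilon_n$.

*Proof.* The coordinates $(y,y'/k)$ differ from $(y_+,y_-)$ by a constant matrix. In them $F=\begin{pmatrix}a&b\\c&-a\end{pmatrix}$, and for $|k-n\pi|\le1$
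$$a=O(1/n),\qquad b=\sin k+O(1/n),\qquad c=-\sin k+O(1/n).$$
Let $f=\Delta^2-1=a^2+bc$. By Rouché's theorem, the zeros of $f$ in $|k-n\pi|<\frac12$ are exactly $\sqrt{\lambda_n^\pm}$, and the only zero of $b$ is $\sqrt{\mu_n}$. Divide out these zeros, and apply the maximum principle to the quotients and their reciprocals. This gives
$$|f'(k_n)|\asymp|\gamma_n|/n,\qquad |b(k_n)|\asymp|\mu_n-\lambda_n^+|/n.$$
So $\Gamma_n/n\asymp|f'(k_n)|+|b(k_n)|$.

At $k_n$ we have $f'=2aa'+b'c+bc'$, with $a'=O(1/n)$ and $|b'|,|c'|\to1$. Also $a^2=-bc$ there. Hence $|f'|+|b|\asymp|b|+|c|\asymp\varepsilon_n$ at $k_n$. ∎

**Lemma 5.** *If $\tilde q$ is a Darboux transform of $q$, then $\Gamma_n(\tilde q)\asymp\Gamma_n(q)$.*

*Proof.* Let $\varphi$ have eigenvalue $\lambda_*$, and put $s=\varphi'/\varphi$. The map $y\mapsto\tilde y=y'-sy$ takes solutions for $q$ to solutions for $\tilde q$, and commutes with translation by $1$. Since $\tilde y'=(\lambda_*-k^2+s^2)y-sy'$, its matrix at $x=0$ is $ik(\sigma+O(1/k))$. So for large $k$ the two monodromy matrices are conjugate by a bounded matrix with bounded inverse. Apply Lemma 4. ∎

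Call $q$ **edge-regular** in $S_\rho$ if it is monodromy-free there and $\|q(\cdot+iy)\|_{L^2(0,1)}$ is bounded for $\rho-\delta<|y|<\rho$, for some $\delta>0$. Then $q$ has no poles in these two collars. Fourier expansion in the collars shows that $q(\cdot+iy)$ has $L^2$ limits $q_\pm$ as $y\to\pm\rho$. It also gives $|q(z)|\lesssim(\rho-|\operatorname{Im}z|)^{-1/2}$ near the edges, so $q$ is integrable on short vertical segments ending at an edge.

**Lemma 6.** *If $q$ is edge-regular in $S_\rho$, then*
$$\Gamma_n(q)\asymp e^{-2\pi\rho n}\big(\Gamma_n(q_+)+\Gamma_n(q_-)\big).$$

*Proof.* Join $0$ to $\pm i\rho$ by polygonal paths that avoid the poles, have monotone imaginary part, and end vertically. Since $q$ is integrable on them, $Z$ has limits $Z_\pm$ at $\pm i\rho$.

The matrix $Z(z,k)$ is single-valued, so $Z(z+1)=Z(z)M$ throughout the strip. Hence $q(\cdot+iy)$ has monodromy matrix $Z(iy)MZ(iy)^{-1}$ for $|y|$ near $\rho$. In the limit, the traceless parts for $q_\pm$ are $F_\pm=Z_\pm FZ_\pm^{-1}$. The three potentials have the same $\Delta$, hence the same $k_n$.

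Set $k=k_n$. By the monotonicity of $\operatorname{Im}z$, Duhamel's formula along the paths gives
$$Z_\pm=e^{\mp k\rho\sigma}+O(e^{\pi n\rho}/n).$$
Thus $\|F_\pm\|\lesssim e^{2\pi\rho n}\|F\|$.

For the reverse bound, write the second row of $Z_+$ as $d\,(t,1)$, with $|d|\asymp e^{\pi n\rho}$ and $t=O(1/n)$. The first column of $Z_+^{-1}$ is $d\,(1,-t)^T$. Therefore
$$(F_+)_{21}=d^2(F_{21}+2tF_{11}-t^2F_{12}),$$
and $|F_{21}|\lesssim e^{-2\pi\rho n}\|F_+\|+\|F\|/n$. In the same way $|F_{12}|\lesssim e^{-2\pi\rho n}\|F_-\|+\|F\|/n$. Since $F$ is nilpotent, $\|F\|\asymp|F_{12}|+|F_{21}|$. Absorb the terms $\|F\|/n$ and apply Lemma 4. ∎

## 3. Meromorphic continuation

In Sections 3 and 4 we assume $\rho>0$ and $\Gamma(q)\in\ell^2_{[\rho]}$. By Lemma 4 this means
$$a_n:=n\varepsilon_ne^{2\pi\rho n}\in\ell^2. \tag{5}$$

Fix a large integer $N$. Let $\mathcal I=\{0\}\cup\{n\in\mathbb Z:|n|>N\}$ and
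$$D_0=\{|k|<(N+\tfrac12)\pi\},\qquad D_n=\{|k-n\pi|<\tfrac12\}\quad(|n|>N).$$
Put $\Sigma_n=\partial D_n$, $\Sigma=\bigcup\Sigma_n$ and $\Omega=\mathbb C\setminus\bigcup\overline{D_n}$. The constants in (6)–(8) below are independent of $N$.

### 3.1. Floquet solutions

For a traceless matrix $X$ near $\sigma$, let $\mathsf T(X)$ be the matrix with diagonal entries $1$ whose columns are eigenvectors for the eigenvalues near $1$ and $-1$, in that order. It is holomorphic in $X$, it is unchanged when $X$ is multiplied by a scalar near $1$, and $\mathsf T(\sigma)=I$.

On $\overline\Omega$ we have $|\sin k|\gtrsim e^{|\operatorname{Im}k|}$. So (4) gives $F/(i\sin k)=\sigma+O(1/k)$. With $T(k)=\mathsf T(F(k)/(i\sin k))$ we obtain
$$MT=Te^{i\theta\sigma},\qquad T=I+O(1/k),\qquad\theta(k)=k+O(1/k). \tag{6}$$
To get the last estimate, apply (4) to the eigenvalue corresponding to the larger of $|e^{\pm ik}|$; the other eigenvalue is its reciprocal. Both $T$ and $\theta$ are holomorphic on $\overline\Omega$. Replacing $k$ by $-k$ interchanges $y_+$ and $y_-$. So $\theta$ is odd, and $T(-k)$ is $T(k)$ with both its rows and its columns interchanged.

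Let $\chi(x,k)$ solve (1) with $\chi(0)=1$ and $\chi'(0)=ik$. It is entire in $k$. For a function $f$ of $k$, write $\vec f=(f(k),f(-k))$. Define $\psi$ and $m$ on $\mathbb R\times\overline\Omega$ by
$$\vec\psi=\vec\chi\,T,\qquad m=e^{-i\theta x}\psi.$$
Then $\psi(x+1,k)=e^{i\theta}\psi(x,k)$. Uniformly in $x$ and $k$,
$$m=1+O(1/k),\qquad e^{-i\theta x}\psi'=ik+O(1). \tag{7}$$
Indeed, both left sides are periodic in $x$. Use (4) on $[0,1]$ if $\operatorname{Im}k\le0$, and on $[-1,0]$ otherwise.

### 3.2. The jumps

For $n>N$ the matrix
$$H_n(k)=\frac{F(k)-F(k_n)}{i(\sin k-\sin k_n)}$$
is traceless and holomorphic on $\overline{D_n}$. It equals $\sigma+O(1/n)$ on $\Sigma_n$, hence also inside. So $C_n=\mathsf T(H_n)$ is holomorphic on $\overline{D_n}$. On $\Sigma_n$, the matrix $F/(i(\sin k-\sin k_n))$ equals $H_n+O(\varepsilon_n)$ and has eigenvector matrix $T$. Therefore
$$G_n:=T^{-1}C_n=I+O(\varepsilon_n)\quad\text{on }\Sigma_n. \tag{8}$$

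Define an operator $J(z)$ on functions on $\Sigma$ by $\overrightarrow{J(z)f}=\vec f\,\mathcal G(z,k)$, where
$$\mathcal G=e^{i\theta z\sigma}T^{-1}\ \text{ on }\Sigma_0,\qquad \mathcal G=e^{i\pi nz\sigma}G_ne^{-i\pi nz\sigma}\ \text{ on }\Sigma_n\quad(n>N).$$
The second formula defines $J(z)f$ on both $\Sigma_n$ and $\Sigma_{-n}$. The first is consistent by the symmetries of $T$ and $\theta$. By (8),
$$\|\mathcal G-I\|\lesssim a_n/n,\qquad\|\partial_z\mathcal G\|\lesssim a_n\qquad(z\in\overline{S_\rho},\ k\in\Sigma_n,\ n>N). \tag{9}$$

For real $x$, the function $J(x)m(x,\cdot)$ extends holomorphically into every disc. On $\Sigma_0$ it equals $\chi(x,\cdot)$. On $\Sigma_n$, $n>N$, (6) gives
$$\overrightarrow{J(x)m}=\vec\chi\,Te^{-i(\theta-n\pi)x\sigma}T^{-1}C_ne^{-i\pi nx\sigma}
=\vec\chi\,\exp\!\big(-x\operatorname{Log}((-1)^nM)\big)\,C_ne^{-i\pi nx\sigma}. \tag{10}$$
The logarithm is holomorphic on $\overline{D_n}$, because $\|(-1)^nM-I\|\le e^{1/2}-1+O(1/n)<1$ there.

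### 3.3. Function spaces

For integers $j\ge0$, let $\mathcal L_j$ be the Hilbert space of functions on $\Sigma$ with norm
$$\|f\|_j^2=\sum_{n\in\mathcal I}(1+|n|)^{-2j}\|f\|^2_{L^2(\Sigma_n)}.$$
Let $P$ be the projection that keeps, on each $\Sigma_n$, the negative powers of $k-n\pi$. It commutes with the reflection $k\mapsto-k$. Put $\mathcal L_j^-=P\mathcal L_j$.

Let $X_j$ be the closure in $\mathcal L_j$ of the rational functions that are $O(k^{j-1})$ at infinity and have finite poles only at the points $n\pi$, $n\in\mathcal I$. Then $X_j=k^jX_0$ and $X_j\subset X_{j+1}$.

**Lemma 7.** *(i) The map $P:X_0\to\mathcal L_0^-$ is an isomorphism, and its inverse $E$ has norm $O(\sqrt N)$. Elements of $X_j$ may be identified with holomorphic functions on $\Omega$, and norm convergence implies locally uniform convergence. Every function that is holomorphic on $\overline\Omega$ and $O(1/k)$ belongs to $X_0$.*

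*(ii) Let $p$ be a polynomial of degree $j$ with simple zeros, all in $\Omega$. Then $pX_0$ is a closed subspace of $X_j$ of codimension $j$, and $P:pX_0\to\mathcal L_j^-$ is an isomorphism.*

*Proof.* (i) Each component $u_n$ of $u\in\mathcal L_0^-$ extends holomorphically outside $\overline{D_n}$ and vanishes at infinity. Put $Eu=\sum u_n$. By Cauchy–Schwarz the series converges locally uniformly in $\Omega$, and its sum determines each $u_n$.

For distinct nonzero $l,n\in\mathcal I$ we have on $\Sigma_l$
$$u_n=\frac{c_n}{\pi(l-n)}+O\Big(\frac{\|u_n\|}{(l-n)^2}\Big),\qquad|c_n|\lesssim\|u_n\|,$$
where $c_n$ is the coefficient of $(k-n\pi)^{-1}$. Hilbert's and Young's inequalities bound the total contribution of these terms by $C\|u\|_0$. The interaction between $\Sigma_0$ and the other circles is given by the Cauchy kernel. Its squared Hilbert–Schmidt norm is
$$\lesssim N\sum_{|n|>N}(|n|-N)^{-2}\lesssim N.$$
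So $E$ is bounded, with norm $O(\sqrt N)$. It inverts $P$ on the rational functions defining $X_0$, and hence on $X_0$.

If $f$ is holomorphic on $\overline\Omega$ and $O(1/k)$, then $f\in\mathcal L_0$. Cauchy's formula on $\Omega\cap\{|k|<(l+\frac12)\pi\}$, with $l\to\infty$, gives $f=EPf$.

(ii) Lagrange interpolation at the zeros of $p$ gives
$$X_j=pX_0\oplus\{\text{polynomials of degree}<j\},$$
first for rational functions and then by continuity. By (i), $\mathcal L_0=X_0\oplus\ker P$. Multiplication by $p$ is an isomorphism $\mathcal L_0\to\mathcal L_j$. It maps $\ker P$ onto $\ker P$, because $p$ has no zeros in the closed discs. So $\mathcal L_j=pX_0\oplus\ker P$. ∎

By (5) and (9), $J(z)$ is a holomorphic family of bounded operators on each $\mathcal L_j$ for $z\in S_\rho$. Both $J$ and $\partial_zJ$ are norm continuous on $\overline{S_\rho}$. Define
$$A_j(z)=PJ(z):X_j\to\mathcal L_j^-.$$

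**Lemma 8.** *If $N$ is large, then $A_0(0)$ is invertible, and $A_j(z)$ is Fredholm of index $j$ for all $j\ge0$ and $z\in\overline{S_\rho}$.*

*Proof.* On a circle, the commutator of $P$ with a continuous multiplier is compact. By (9), the blocks of $[P,J(z)]$ tend to zero in norm. So $[P,J(z)]$ is compact.

The operator $J(z)$ is invertible. Hence $PJ(z)P$ is Fredholm on $\mathcal L_j^-$, with parametrix $PJ(z)^{-1}P$. By (6) and (8), $\|J(0)-I\|=O(1/N)$ uniformly in $j$. So the index of $PJ(z)P$ is zero at $z=0$, and therefore everywhere.

Up to a compact operator, $A_j(z)$ is $PJ(z)P$ composed with $P|_{X_j}$. The latter has index $j$ by Lemma 7(ii). Finally, $A_0(0)E=I+O(N^{-1/2})$. ∎

We use the analytic Fredholm theorem [Z, Theorem D.4]: a holomorphic family of Fredholm operators on a connected open subset of $\mathbb C$ that is invertible at one point has a meromorphic inverse.

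**Proposition 9.** *If $\Gamma(q)\in\ell^2_{[\rho]}$, then $q$ is monodromy-free in $S_\rho$.*

*Proof.* For real $x$ we have $m(x,\cdot)-1\in X_0$ by (7), and $PJ(x)m(x,\cdot)=0$ by §3.2. Since $P1=0$,
$$A_0(x)\big(m(x,\cdot)-1\big)=-P(J(x)-I)1.$$
By (9), the right side extends holomorphically to $S_\rho$ with values in $\mathcal L_0^-$. By Lemma 8, $A_0(z)^{-1}$ is meromorphic there. So, off a discrete set of real $x$, the function $m(x,\cdot)-1$ agrees with a meromorphic $X_0$-valued function on $S_\rho$.

On $\Sigma_0$ we have $\chi=Jm$. Cauchy's formula shows that $\chi(\cdot,k)$ and $\partial_k\chi(\cdot,k)$ extend meromorphically to $S_\rho$ for $k\in D_0$. The solutions of (1) are spanned by $\chi(\cdot,\pm k)$ if $k\ne0$, and by $\chi(\cdot,0)$ and $\partial_k\chi(\cdot,0)$ if $k=0$. Since $N$ may be arbitrarily large, all solutions are meromorphic. So is $q=\chi''(\cdot,0)/\chi(\cdot,0)$. ∎

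**Proof of Theorem 1.** If $\limsup\Gamma_n^{1/n}<e^{-2\pi\rho}$ with $\rho>0$, then $\rho\le\rho(q)$ by Proposition 9. This proves "$\ge$".

Conversely, let $0<\rho<\rho(q)$ be such that no pole lies on the edges of $S_\rho$. This excludes only countably many $\rho$. Then $q$ is edge-regular, and Lemma 6 gives $\Gamma_n=O(e^{-2\pi\rho n})$. Let $\rho\uparrow\rho(q)$. If $\rho(q)=0$, the inequality "$\le$" follows from the boundedness of $\Gamma_n$. ∎

## 4. Moving the singularities off the edges

We write $\operatorname{Wr}$ for the Wronskian.

**Proposition 10.** *Let $\Gamma(q)\in\ell^2_{[\rho]}$. Then finitely many Darboux transformations take $q$ to a potential $\tilde q$ that is edge-regular in $S_\rho$. Moreover,*
$$q=\tilde q-2\big(\log\operatorname{Wr}(\varphi_1,\dots,\varphi_j)\big)'' \tag{11}$$
*for some Floquet solutions $\varphi_1,\dots,\varphi_j$ for $\tilde q$ with distinct eigenvalues.*

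*Proof.* Let $K$ be the union of the two segments $[0,1]\pm i\rho$.

**Step 1: for some $j\ge1$, $A_j(z)$ is onto for all $z\in K$.**

Fix $z$. Let $Y_j$ be the space of continuous functionals on $\mathcal L_j$ that vanish on $\ker P+J(z)X_j$. By Lemma 8 it is finite dimensional, and it is zero exactly when $A_j(z)$ is onto. Since $\mathcal L_j$ is dense in $\mathcal L_{j+1}$, restriction $Y_{j+1}\to Y_j$ is injective. So restriction $Y_{j+2}\to Y_j$ is bijective for large $j$.

Multiplication by $k^2$ commutes with $J(z)$, maps $X_j$ to $X_{j+2}$, and maps $\ker P$ into $\ker P$. So $\ell\mapsto\ell(k^2\,\cdot)$ is a second linear map $Y_{j+2}\to Y_j$. If these spaces were nonzero, an eigenvector would give $\ell\ne0$ and $c\in\mathbb C$ with
$$\ell\big((k^2-c)f\big)=0\quad\text{for all }f\in\mathcal L_j.$$
This is impossible, because $(k^2-c)\mathcal L_j$ is dense in $\mathcal L_{j+2}$.

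Thus $A_j(z)$ is onto for large $j$. Surjectivity is open in $z$ and persists when $j$ increases. Compactness of $K$ gives a single $j$.

**Step 2: a generic polynomial factor gives an invertible problem on $K$.**

For $\kappa\in\Omega^j$ put $p(k)=\prod_l(k-\kappa_l)$. We claim that for almost every $\kappa$ the operator
$$B(z):X_0\to\mathcal L_j^-,\qquad B(z)f=PJ(z)(pf),$$
is invertible for all $z\in K$.

Along the edges near $K$, the family $A_j(z)$ is $C^1$, surjective and of index $j$. So its kernel has, locally in $z$, a $C^1$ basis $f_1(z,\cdot),\dots,f_j(z,\cdot)$. Put
$$\Theta(z,\kappa)=\det\big(f_r(z,\kappa_l)\big)_{r,l\le j}.$$
For each $z$ this is holomorphic on the connected set $\Omega^j$. It is not identically zero, because the $f_r$ are linearly independent. All its $\kappa$-derivatives are $C^1$ in $(z,\kappa)$.

Every zero of $\Theta$ therefore lies in one of the countably many sets
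$$\{\partial_\kappa^\alpha\Theta=0,\ \nabla_\kappa\partial^\alpha_\kappa\Theta\ne0\}.$$
Since $z$ has one real dimension, each of these is a $C^1$ manifold of real dimension $2j-1$. Its projection to $\mathbb C^j$ has measure zero.

So for almost every $\kappa$ the $\kappa_l$ are distinct, and for no $z\in K$ does a nonzero element of $\ker A_j(z)$ vanish at all of them. Then $B(z)$ is injective. By Lemmas 7(ii) and 8 it has index zero, which proves the claim.

**Step 3: the Darboux transformations.**

By Proposition 9, $q$ is analytic on $\mathbb R$. From (7) and (1), by induction on $r$,
$$\partial_x^r\psi=(ik)^re^{i\theta x}\big(1+O_r(1/k)\big). \tag{12}$$
Put $W_0=1$ and $W_l=\operatorname{Wr}(\psi(\cdot,\kappa_1),\dots,\psi(\cdot,\kappa_l))$. Consider the set of $\kappa$ for which the $\kappa_l^2$ are distinct and $W_1,\dots,W_j$ have no real zeros. It is open, because each $W_l$ is an exponential times a periodic function. By (12) and Vandermonde's formula it contains $(it,2it,\dots,jit)$ for large $t$. Choose $\kappa$ in this set so that Step 2 applies.

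By Crum's formulas [C], $\tilde q=q-2(\log W_j)''$ results from $j$ successive Darboux transformations, with Floquet solutions $W_l/W_{l-1}$. The operator
$$\mathcal Dy=\operatorname{Wr}(\psi(\cdot,\kappa_1),\dots,\psi(\cdot,\kappa_j),y)/W_j$$
is monic of order $j$, has smooth periodic coefficients, and maps solutions for $q$ to solutions for $\tilde q$. By Lemma 5 and Proposition 9, $\tilde q$ is monodromy-free in $S_\rho$.

Put $\varphi_l=\mathcal D\psi(\cdot,-\kappa_l)$. Row operations show that $W_j\operatorname{Wr}(\varphi_1,\dots,\varphi_j)$ is the Wronskian of the $2j$ functions $\psi(\cdot,\pm\kappa_l)$. These form a basis of the kernel of $\prod_l(L-\kappa_l^2)$, an operator with no term of order $2j-1$. So their Wronskian is a nonzero constant. This proves (11).

**Step 4: bounds near the edges.**

Put
$$\tilde m(x,k)=\frac{e^{-i\theta x}\,\mathcal D\psi(x,k)}{i^jp(k)}.$$
This is holomorphic on $\overline\Omega$, since $\mathcal D\psi(\cdot,\kappa_l)=0$. By (12) it is $1+O(1/k)$, so $\tilde m-1\in X_0$. The computation in §3.2, with $\mathcal D\chi$ in place of $\chi$, gives $PJ(x)(p\tilde m)=0$. That is,
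$$B(x)(\tilde m-1)=-P(J(x)-I)p.$$
By (5) and (9), the right side extends holomorphically to $S_\rho$ with values in $\mathcal L_j^-$. It and its derivative are continuous on $\overline{S_\rho}$.

By Step 2 there is $\delta>0$ such that $B(z)^{-1}$ exists and is bounded on
$$U=\{0<\operatorname{Re}z<1,\ \rho-\delta<|\operatorname{Im}z|<\rho\}.$$
By the analytic Fredholm theorem, $\tilde m-1$ extends meromorphically from the real axis to $S_\rho$. On $U$ it is holomorphic and satisfies
$$\|\tilde m-1\|_0+\|\tilde m'\|_0\le C, \tag{13}$$
where primes denote $z$-derivatives. By analytic continuation, for $k\in\Omega$,
$$\tilde m''+2i\theta\tilde m'=(\tilde q+\theta^2-k^2)\tilde m. \tag{14}$$

**Step 5: the $L^2$ bound for $\tilde q$.**

Let $z\in U$ and write $\tilde m-1=\sum_{n\in\mathcal I}u_n$, as in Lemma 7. Put $\tilde J=p^{-1}Jp$. Since $p(-k)/p(k)$ is bounded on $\Sigma$, the bounds (9) hold for $\tilde J$ too. From $P\tilde J\tilde m=0$ we get, on $\Sigma_n$ with $n\neq0$,
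$$u_n=-P(\tilde J-I)\tilde m,\qquad\|u_n\|\lesssim a_{|n|}/|n|. \tag{15}$$
These norms are summable, so
$$\xi(z)=\sum_{n\in\mathcal I}\frac1{2\pi i}\oint_{\Sigma_n}u_n(z,k)\,dk$$
is holomorphic in $U$.

For $k=it$ with $t$ large we have $|ku_n(z,k)|\lesssim\|u_n\|$. Hence $k(\tilde m-1)\to\xi$ boundedly on $U$ as $t\to\infty$, and the $z$-derivatives converge locally uniformly. Also $\theta^2-k^2$ is bounded, by (6). Passing to the limit in (14) along a suitable sequence gives
$$\tilde q=2i\xi'+\text{const}\quad\text{on }U.$$

The term $n=0$ of $\xi'$ is bounded, by (13). For the other terms, differentiate (15):
$$u_n'=-P\big[\tilde J'1+\tilde J'(\tilde m-1)+(\tilde J-I)\tilde m'\big].$$
By (5), (9), (13) and Cauchy–Schwarz, the last two terms contribute a bounded function to $\xi'$. By the form of $\mathcal G$, the first contributes
$$\sum_{|n|>N}b_ne^{-2\pi inz},\qquad|b_n|\lesssim|n|\varepsilon_{|n|},$$
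with $b_n$ independent of $z$. By Parseval's identity and (5), this series has bounded $L^2(0,1)$ norms on the lines $|\operatorname{Im}z|<\rho$. Thus $\tilde q$ is edge-regular. ∎

## 5. From the exponential weight to an arbitrary weight

We use Pöschel's adapted Fourier coefficient map [P, §§6, 7, 9]. For each integer $R\ge1$ there is a map $\Phi_R$ from $\{q:[q]=0,\ 4\|q\|_{L^2}\le R\}$ to $L^2$, independent of any weight. For $q$ in this ball and every $u\in\mathcal M$ it has the following properties.

* **(P1)** If $4\|q\|_u\le R$, then $\|\Phi_R(q)\|_u\le2\|q\|_u$.
* **(P2)** If $8\|\Phi_R(q)\|_u\le R$, then $q\in H^u$.
* **(P3)** For large $n$, the Fourier coefficients of $\Phi_R(q)$ of index $\pm n$ are at most $16\,\Gamma_n(q)$ in modulus.

Pöschel assumes that his weights extend submultiplicatively to $\frac12\mathbb Z$. This is no restriction: take $u_{n+1/2}=u_1\min(u_n,u_{n+1})$.

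**Proposition 11.** *Let $w\in\mathcal M$ and $\rho=\rho_w\ge0$. If $q\in H^{[\rho]}$ and $\Gamma(q)\in\ell^2_w$, then $q\in H^w$.*

*Proof.* We may assume $[q]=0$ and $w_0=1$. For $\eta>0$ define
$$w^\eta_n=\inf_{l\in\mathbb Z}w_{n-l}\,e^{2\pi(\rho+\eta)|l|}.$$
This weight is even, at least $1$, and submultiplicative. The choices $l=0$ and $l=n$ give
$$w_n^\eta\le\min\big(w_n,\,e^{2\pi(\rho+\eta)|n|}\big).$$
Also $w_n\le w_{n-l}w_l\le C_\eta w_{n-l}e^{2\pi(\rho+\eta)|l|}$ for all $l$, so $w\le C_\eta w^\eta$. Thus $H^{w^\eta}=H^w$.

Choose $R>16\|q\|_{[\rho]}$ and put $f=\Phi_R(q)$. By (P3), $f\in H^w$. By dominated convergence and (P1),
$$\limsup_{\eta\to0}\|f\|_{w^\eta}\le\|f\|_{[\rho]}\le2\|q\|_{[\rho]}<R/8.$$
For small $\eta$, (P2) gives $q\in H^{w^\eta}=H^w$. ∎

The case $\rho=0$ is **Theorem 2(a)**.

## 6. Proof of Theorem 3

### 6.1. The characterization

Let $q$ be edge-regular in $S_\rho$. It has finitely many poles modulo $1$. By (2) it has the form (3) with $h\in H^{[\rho]}$. The finite sum in (3) is holomorphic near the edges. Since $\rho_v=0$, its restrictions to the edges lie in $H^v$. Therefore
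$$h\in H^w\iff q_\pm\in H^v\iff\Gamma(q_\pm)\in\ell^2_v\iff\Gamma(q)\in\ell^2_w.$$
The second equivalence is (K1) together with Theorem 2(a), and the third is Lemma 6. Every element of $\mathcal P^w$ is edge-regular, so
$$q\in\mathcal P^w\iff q\text{ is edge-regular and }\Gamma(q)\in\ell^2_w. \tag{16}$$
The first assertion of Theorem 3 now follows from (16), Lemma 5 and Proposition 10.

### 6.2. Regularity of $\tau_q$

Assume $\Gamma(q)\in\ell^2_w$. Take $\tilde q$ and $\varphi_1,\dots,\varphi_j$ from Proposition 10, with eigenvalues $E_l=\kappa_l^2$. Then $\tilde q\in\mathcal P^w$, and $\tilde q_\pm\in H^v$. Put $W=\operatorname{Wr}(\varphi_1,\dots,\varphi_j)$. Since $[q]=[\tilde q]$, (11) gives constants $c_0,c_1$ with
$$\tau_q=e^{c_0+c_1z}\,\tau_{\tilde q}\,W. \tag{17}$$

We work in a thin closed collar $\rho-\delta\le\operatorname{Im}z\le\rho$; the lower edge is treated in the same way. Let $\mathcal A$ be the set of functions $e^{cz}f(z)$, where $f$ is periodic, continuous on the collar and holomorphic inside, and $f(\cdot+i\rho)$ has Fourier coefficients in the convolution algebra $\ell^1_v$. The set $\mathcal A$ is closed under products. We claim that
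$$\tau_{\tilde q},\ \tau_{\tilde q}',\ \varphi_l,\ \varphi_l'\in\mathcal A. \tag{18}$$

Since $\tilde q$ has no residues, its mean on every horizontal line in the collar is $[\tilde q]$. So in the collar $\tau_{\tilde q}=e^{cz+g}$, with $g$ periodic and $-2g''=\tilde q-[\tilde q]$. By Cauchy–Schwarz, $g,g'\in\mathcal A$. This proves (18) for $\tau_{\tilde q}$ and $\tau_{\tilde q}'$. It also shows that $\tau_{\tilde q}$ has no zeros in the closed collar.

Next, $\varphi_l$ and $\varphi_l'$ are continuous up to the edge, because $\tilde q$ is integrable on vertical segments and $\tilde q(\cdot+iy)\to\tilde q_+$ in $L^2$. The boundary value of $\varphi_l$ is a Floquet solution $e^{i\vartheta x}f(x)$ for $\tilde q_+$, with $f$ periodic. Its coefficients $(f_n)$ lie in $\ell^1$ and satisfy
$$\big((2\pi n+\vartheta)^2-E_l\big)f_n=-(\tilde q_+f)_n. \tag{19}$$
For large $n_0$, Young's inequality and Cauchy–Schwarz show that
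$$f\mapsto\Big(\mathbf 1_{|n|>n_0}\frac{(\tilde q_+f)_n}{(2\pi n+\vartheta)^2-E_l}\Big)_n$$
is a contraction on both $\ell^1$ and $\ell^1_v$. Solving (19) by a Neumann series in terms of the modes $|n|\le n_0$ gives $(f_n)\in\ell^1_v$. Then (19) gives $(n^2f_n)\in\ell^2_v$, so $(nf_n)\in\ell^1_v$. This proves (18).

For $y=\sum\alpha_l\varphi_l$ define quasi-derivatives by
$$y^{[2r]}=\sum\alpha_l(-E_l)^r\varphi_l,\qquad y^{[2r+1]}=(y^{[2r]})'.$$
They satisfy
$$(y^{[r]})'=y^{[r+1]}\quad(r\text{ even}),\qquad(y^{[r]})'=y^{[r+1]}+\tilde q\,y^{[r-1]}\quad(r\text{ odd}). \tag{20}$$
By row operations, $W=\det(\varphi_l^{[r]})_{0\le r<j,\,1\le l\le j}$. When this determinant is differentiated, the terms containing $\tilde q$ repeat a row and vanish. So $W$ and $W'$ are multilinear forms, with constant coefficients, in the pairs $(\varphi_l,\varphi_l')$. Hence $W''$ is one such form plus $\tilde q$ times another.

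By (17) and (18), $\tau_q''=f_1+\tilde qf_2$ with periodic $f_1,f_2\in\mathcal A$. Thus $\tau_q''$ has bounded $L^2$ norms near both edges, and boundary values in $H^v$. It is holomorphic in $S_\rho$ by Proposition 9. Therefore $\tau_q''\in H^w$. In particular, $\tau_q$ and $\tau_q'$ are continuous on $\overline{S_\rho}$.

If $\tau_q$ has no zeros on the edges, then
$$q=[q]-2\tau_q''/\tau_q+2(\tau_q'/\tau_q)^2$$
is edge-regular, and $q\in\mathcal P^w$ by (16). Conversely, if $q\in\mathcal P^w$, the argument given for $\tau_{\tilde q}$ shows that $\tau_q$ has no zeros on the edges. This completes the proof of Theorem 3. ∎

## 7. Proof of Theorem 2(b)

Since $w_n\ge e^{2\pi\rho|n|}$, Proposition 9 applies, and so does Theorem 3 with $v=1$. Thus $q$ is monodromy-free in $S_\rho$, and $\tau_q$ is continuous on $\overline{S_\rho}$.

If $\tau_q$ has no zeros in $\overline{S_\rho}$, then $q$ is edge-regular and has no poles. So $q\in H^{[\rho]}$, and Proposition 11 gives $q\in H^w$. Conversely, if $q\in H^w$, then $\tau_q=e^g$ with $g$ continuous on $\overline{S_\rho}$, so $\tau_q$ has no zeros.

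It remains to prove that the zeros are finite in number modulo $1$. By (17), it suffices to show that the zeros of $W$ in the closed collar do not accumulate at a point $z_0$ of the edge.

The $E_l$ are distinct and $(\varphi_l,\varphi_l')(z_0)\neq(0,0)$. By Vandermonde's formula, the map $y\mapsto(y^{[r]}(z_0))_{0\le r<2j}$ is therefore injective on the span of the $\varphi_l$. So the span has a basis $y_1,\dots,y_j$, with distinct integers $d_1,\dots,d_j\ge0$, such that
$$y_l^{[r]}(z_0)=0\quad(r<d_l),\qquad y_l^{[d_l]}(z_0)=1.$$
Write $t=z-z_0$, and set $1/n!=0$ for $n<0$. We claim that, as $t\to0$ in the collar,
$$y_l^{[r]}(z)=t^{d_l-r}\Big(\frac1{(d_l-r)!}+o(1)\Big). \tag{21}$$

For $r\ge d_l$ this follows from continuity. For $r<d_l$, put
$$\beta_r(s)=s^{r-d_l}\sup_{|t|\le s}|y_l^{[r]}|,$$
and define $\beta_{d_l}$ in the same way. Integrate (20) from $z_0$ to $z$, first vertically and then horizontally. On such paths $\int|\tilde q|\,|dz|=O(1)$. Hence
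$$\beta_r\le2\beta_{r+1}+Cs\,\beta_{r-1}\quad(0\le r<d_l),\qquad\beta_{-1}=0,\qquad\beta_{d_l}=O(1).$$
For small $s$ these inequalities imply that all the $\beta_r$ are bounded. The term containing $\tilde q$ in (20) therefore contributes only $O(|t|^{d_l-r+1})$ to $y_l^{[r]}$. Now (21) follows by downward induction on $r$.

Consequently, for some constant $c\ne0$,
$$W(z)=c\,t^{\sum d_l-j(j-1)/2}\Big(\det\Big[\frac1{(d_l-r)!}\Big]_{0\le r<j,\,1\le l\le j}+o(1)\Big).$$
The determinant equals $\prod_{l<l'}(d_{l'}-d_l)\big/\prod_ld_l!$, which is nonzero. So $W$ has no zeros in a punctured neighbourhood of $z_0$ in the collar. ∎
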